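# Associated varieties of parafermion algebras and the Auger–Creutzig–Ridout conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the parafermion algebra of any simple Lie algebra is strongly finitely generated at every nonzero noncritical level, and we determine its associated variety up to a finite bijection. At negative rational levels we identify the associated variety of its lattice extensions with a Hamiltonian reduction. This proves the conjecture of Auger, Creutzig and Ridout that the extended $\mathfrak{sl}_2$ parafermion algebra is $C_2$-cofinite at every negative admissible level. It also settles the analogous question for every simple Lie algebra.

## 1. Introduction

Vertex algebras are complex and graded, $V=\bigoplus_{n\ge0}V_n$ with $V_0=\mathbb C\mathbf 1$. Let $C_2(V)$ be the span of all $a_{(-2)}b$, and let $R_V=V/C_2(V)$ be Zhu's Poisson algebra. Then $V$ is strongly finitely generated if and only if $R_V$ is finitely generated [Li3]. In that case the *associated variety* $X_V$ is the reduced spectrum of $R_V$, and $V$ is $C_2$-cofinite if and only if $X_V$ is a point. One calls $V$ *quasi-lisse* if $X_V$ has finitely many symplectic leaves, and *rational* if every $\mathbb N$-gradable module is completely reducible.

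Let $\mathfrak g$ be a simple Lie algebra of rank $r$, with Cartan subalgebra $\mathfrak h$, root lattice $Q$, highest root $\theta$, and invariant form normalized by $(\theta,\theta)=2$. Put $T=\operatorname{Hom}(Q,\mathbb C^\times)$. For $k\ne0,-h^\vee$, the parafermion algebra $K(\mathfrak g,k)$ is the commutant of the Heisenberg algebra of $\mathfrak h$ in the simple affine vertex operator algebra $L_k(\mathfrak g)$.

### Previous results

Dong, Lam and Yamada [DLY] proved, using computer algebra, that $K(\mathfrak{sl}_2,k)$ is strongly generated in weights $2,3,4,5$, $C_2$-cofinite and rational for $2\le k\le 6$. The generation result was extended to all positive integers in [DLWY]. For all $\mathfrak g$ and all $k\in\mathbb Z_{>0}$, $C_2$-cofiniteness is due to Arakawa, Lam and Yamada [ALY], and rationality to [ALY2, DR].

At other levels, strong finite generation was known for generic $k$ [CL]. For $\mathfrak{sl}_2$, Adamović and Wang [AW] recently obtained it for all $k\ne0$ and classified the irreducible highest weight modules.

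At a negative admissible level, $K(\mathfrak{sl}_2,k)$ has an infinite simple current extension $B_k$. Auger, Creutzig and Ridout [ACR] conjectured that $B_k$ is $C_2$-cofinite, and suggested that the same may hold for every $\mathfrak g$. The conjecture was known for $k=-\frac12,-\frac43,-\frac23$ (see [ACR]) and in three further cases [Au]. It is described as open, with few cases proved, in [CLe].

### New results

Write $X_k=X_{L_k(\mathfrak g)}\subset\mathfrak g^*\cong\mathfrak g$.

**Theorem 1.** *Let $\mathfrak g$ be simple and $k\in\mathbb C\setminus\{0,-h^\vee\}$. Then $K(\mathfrak g,k)$ is strongly finitely generated, and the natural morphism*
$$X_k/\!/T\longrightarrow X_{K(\mathfrak g,k)}$$
*is finite and bijective. If $k\notin\mathbb Z_{>0}$, then $\dim X_{K(\mathfrak g,k)}=\dim X_k-r>0$ and $K(\mathfrak g,k)$ is not rational.*

For $k\in\mathbb Z_{>0}$ one has $X_k=\{0\}$. So the $C_2$-cofiniteness theorems of [DLY] and [ALY] are a special case, proved here without computer calculation.

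Now let $k\neq -h^\vee$ be a negative rational number. Let $\Lambda\subset Q$ be a sublattice of finite index which is even for the positive definite form $-(\cdot,\cdot)/k$. The Heisenberg highest weight vectors of $L_k(\mathfrak g)$ with charge in $\Lambda$ form a vertex operator algebra $B(\mathfrak g,k,\Lambda)\supset K(\mathfrak g,k)$; see §5. The algebra $B_k$ of [ACR] is the case $\mathfrak g=\mathfrak{sl}_2$, $k=-2+p/q$, $\Lambda=(2q-p)Q$.

**Theorem 2.** *Let $B=B(\mathfrak g,k,\Lambda)$.*

1. *$B$ is simple, strongly finitely generated and not rational, and $X_B\cong (X_k\cap\mathfrak h^\perp)/\!/T$.*
2. *$B$ is $C_2$-cofinite if and only if $\mathfrak g$ has type $A$ or $C$ and $X_k$ is the closure of the minimal nilpotent orbit.*
3. *If $k$ is admissible, then $B$ is quasi-lisse. It is then $C_2$-cofinite exactly in the following cases:*
   - *$\mathfrak g=\mathfrak{sl}_2$ and $k$ is any negative admissible level;*
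   - *$\mathfrak g=\mathfrak{sl}_3$ and $k=-\frac32$ or $-\frac12$;*
   - *$\mathfrak g=\mathfrak{sp}_{2n}$, $n\ge2$, and $k=-\frac12$.*

*In particular, the Auger–Creutzig–Ridout conjecture is true.*

Both theorems come from a general result on Heisenberg cosets. Its setting is as follows.

**(H)** $V$ is a simple, strongly finitely generated vertex operator algebra. The subspace $\mathfrak h\subset V_1$ satisfies $L(1)\mathfrak h=0$, $h(0)h'=0$ and $h(1)h'=\kappa(h,h')\mathbf 1$, with $\kappa$ nondegenerate. The zero modes of $\mathfrak h$ act semisimply, and their weights generate a lattice $Q$ with $Q\otimes_{\mathbb Z}\mathbb C=\mathfrak h^*$.

Let $K$ be the commutant of $\mathfrak h$, let $T=\operatorname{Hom}(Q,\mathbb C^\times)$, and let $\mu:X_V\to\mathfrak h^*$ be the moment map, given by restriction to $\mathfrak h$. Define $h_\lambda\in\mathfrak h$ by $\kappa(h_\lambda,\cdot)=\lambda$, and put $\langle\lambda,\nu\rangle=-\kappa(h_\lambda,h_\nu)$.

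**Theorem 3.** *Assume* (H).

1. *$K$ is strongly finitely generated, and $X_V/\!/T\to X_K$ is finite and bijective.*
2. *Suppose $\Lambda\subset Q$ has finite index and is even and positive definite for $\langle\cdot,\cdot\rangle$. Then the corresponding extension $B$ of $K$ is simple and strongly finitely generated, and $X_B\cong\mu^{-1}(0)/\!/T$ as Poisson varieties. If $V$ is quasi-lisse, so is $B$.*

**Related work and method.** For finite groups, Miyamoto [Mi] proved that cyclic orbifolds inherit $C_2$-cofiniteness. Riesen [Ri] recently proved strong finite generation of all finite-group orbifolds of simple strongly finitely generated vertex algebras, and studied their associated varieties. Torus reductions of free field algebras are studied in [AFM].

We group charged fields into neutral clusters in two different ways. This is in the spirit of the relations used in [Mi] and of the decoupling relations in [CL]. For a torus, a point of the associated variety of the invariant subalgebra need not lift to $X_V$. We show that the obstruction is an exponential factor in its correlation functions, and that the Heisenberg algebra can cancel this factor in exactly one way.

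## 2. Finite generation

In §§2–3, $V=\bigoplus_{\lambda\in A}V^\lambda$ is a strongly finitely generated vertex algebra with a compatible grading by an abelian group $A$. We call $\lambda$ the *charge*. "Homogeneous" refers to both weight and charge. We assume:

**(P)** For each $\lambda\in A$ there are homogeneous $c_\lambda\in V^\lambda$ and $d_\lambda\in V^{-\lambda}$ with $(c_\lambda)_{(N-1)}d_\lambda=\mathbf 1$, where $N=\operatorname{wt}c_\lambda+\operatorname{wt}d_\lambda$.

Fix finitely many homogeneous strong generators of positive weight. A *family* $\mathbf a=(a_1,\dots,a_n)$ is a finite list of homogeneous vectors, with charges $\lambda_i$. It is *neutral* if $\sum\lambda_i=0$. Put $|\mathbf a|=\sum\operatorname{wt}a_i$.

The space $V$ is spanned by the *monomials*
$$(a_1)_{(-m_1)}\cdots(a_n)_{(-m_n)}\mathbf 1,\qquad m_i\ge1,$$
where $\mathbf a$ is a family of generators. Let $\mathcal F_s$ be the span of the monomials with $|\mathbf a|\le s$. The associated graded vertex algebra is commutative [Li2]. Explicitly:

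**(F)** Modulo $\mathcal F_{|\mathbf a|-1}$, a monomial is independent of the order of its factors, and equals $u_{(-1)}v$ for any division of its factors into two monomials $u,v$.

Put
$$R=R_{V^0},\qquad M=V/\operatorname{span}\{u_{(-2)}v: u\in V^0,\ v\in V\}.$$
Then $M=\bigoplus M^\lambda$ is an $R$-module through the modes $u_{(-1)}$, and $M^0=R$. A subscript $+$ denotes the part of positive weight.

For a family $\mathbf a$, put $N_{ij}=\operatorname{wt}a_i+\operatorname{wt}a_j$ and
$$\Pi_{\mathbf a}=\prod_{i<j}(z_i-z_j)^{N_{ij}},\qquad \Phi_{\mathbf a}=\Pi_{\mathbf a}\,Y(a_1,z_1)\cdots Y(a_n,z_n)\mathbf 1 .$$
By locality, $\Phi_{\mathbf a}\in V[[z_1,\dots,z_n]]$, and reordering the family together with its variables changes only the sign. Let $F_{\mathbf a}$ be the image of $\Phi_{\mathbf a}$ in $M[[z_1,\dots,z_n]]$. For $S\subset\{1,\dots,n\}$, write $\mathbf a_S$ for the subfamily and $\partial_S=\sum_{i\in S}\partial_{z_i}$.

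**Lemma 2.1.** *Let $\mathbf a_S$ be neutral, let $S'$ be the complement of $S$, and put $D=\sum_{i\in S,\,j\in S'}N_{ij}$. Then*
$$\partial_S^{D+1}F_{\mathbf a}=0,\qquad \partial_S^{D}F_{\mathbf a}=\pm D!\,F_{\mathbf a_S}F_{\mathbf a_{S'}} .$$

*Proof.* Expanding in nonnegative powers of the $z_i$, we have
$$Y(\Phi_{\mathbf a_S},x)=\Pi_{\mathbf a_S}\prod_{i\in S}Y(a_i,x+z_i).$$
Here the substitution is made after multiplying by $\Pi_{\mathbf a_S}$. Indeed, the coefficients on both sides are fields local to all fields of $V$, and both sides send $\mathbf 1$ to $\Phi_{\mathbf a_S}(z_S+x)$. So the uniqueness theorem applies. Hence
$$e^{x\partial_S}\Phi_{\mathbf a}=\pm\prod_{i\in S,\,j\in S'}(x+z_i-z_j)^{N_{ij}}\;Y(\Phi_{\mathbf a_S},x)\,\Phi_{\mathbf a_{S'}} .$$
For $u\in V^0$, the image of $Y(u,x)v$ in $M((x))$ is $uv$ plus negative powers of $x$. So in $M$ the right side has degree at most $D$ in $x$, and its coefficient of $x^D$ is $\pm F_{\mathbf a_S}F_{\mathbf a_{S'}}$. ∎

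Put $g_\lambda(t)=F_{(c_\lambda,d_\lambda)}(0,t)\in R[[t]]$. Its coefficient of $t^j$ has weight $j$, and $g_\lambda(0)=1$ by (P).

**Lemma 2.2.** *For every family $\mathbf a$ and every index $i$ there is $m\ge1$ such that*
$$(\partial_t+\partial_{z_i})^m\big(g_{\lambda_i}(t)F_{\mathbf a}\big)=0. \tag{1}$$

*Proof.* Let $\mathbf b=(c_{\lambda_i},d_{\lambda_i},\mathbf a)$, with variables $s,t,z_1,\dots,z_n$. Both $(c_{\lambda_i},d_{\lambda_i})$ and $(d_{\lambda_i},a_i)$ are neutral subfamilies. By Lemma 2.1, a power of $\partial_t+\partial_{z_i}$ kills $F_{\mathbf b}$. Also, a power of $\partial_s+\partial_t$ sends $F_{\mathbf b}$ to a nonzero scalar multiple of $F_{(c_{\lambda_i},d_{\lambda_i})}(s,t)F_{\mathbf a}$. The two operators commute. Now set $s=0$. ∎

**Proposition 2.3.** *The algebra $R$ is finitely generated, and each $M^\lambda$ is a finitely generated $R$-module.*

*Proof.* By induction on weight, it suffices to show that $M^\lambda/R_+M^\lambda_+$ is finite dimensional for each $\lambda$.

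Setting $t=0$ in (1) gives
$$\partial_{z_i}^mF_{\mathbf a}=-\sum_{j=1}^m\binom mj g_{\lambda_i}^{(j)}(0)\,\partial_{z_i}^{m-j}F_{\mathbf a}.$$
So a coefficient of $F_{\mathbf a}$ lies in $R_+M_+$ if its $z_i$-exponent is at least $m$ and its weight exceeds $m$. Applying this to each $i$ covers all but finitely many coefficients. Each monomial with family $\mathbf a$ is a finite linear combination of coefficients of $\Phi_{\mathbf a}$. Thus the monomials with a fixed family span a finite dimensional subspace of $M/R_+M_+$.

If $\mathbf a$ has a nonempty proper neutral subfamily, then by (F) its monomials lie in $R_+M_+$ modulo $\mathcal F_{|\mathbf a|-1}$. By induction on $|\mathbf a|$, such families can be discarded.

Among the remaining nonempty families of generators of total charge $\lambda$, none properly contains another as a multiset, since the difference would be neutral. By Dickson's lemma there are only finitely many of them. ∎

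## 3. Lifting points

Fix an algebra homomorphism $\chi:R\to\mathbb C$, viewed also as a functional on $V^0$. For a neutral family put $f_{\mathbf a}=\chi(F_{\mathbf a})\in\mathbb C[[z_1,\dots,z_n]]$.

**Lemma 3.1.** *There is a homomorphism $\eta_\chi:A\to\mathbb C$ such that, for every neutral family,*
$$f_{\mathbf a}\in \exp\Big(\sum_i\eta_\chi(\lambda_i)z_i\Big)\,\mathbb C[z_1,\dots,z_n].$$

*Proof.* Fix $\lambda$ and put $g=\chi(g_\lambda)$, so $g(0)=1$. Suppose that $0\ne f\in\mathbb C[[y]]$ satisfies
$$(\partial_t+\partial_y)^m\big(g(t)f(y)\big)=0.$$
Such an $f$ exists: apply (1) to $(c_\lambda,d_\lambda)$.

At $t=0$ this is a monic differential equation of order $m$ with constant coefficients. So $f=\sum_\eta e^{\eta y}f_\eta(y)$, where the $f_\eta$ are polynomials of degree less than $m$. Each summand satisfies the displayed equation separately. If $f_\eta\ne0$, the highest power of $y$ gives $(\partial_t+\eta)^mg=0$. The nonzero series $g$ is a generalized eigenvector of $\partial_t$ for at most one eigenvalue. Hence only one $\eta$ occurs, and it depends only on $\lambda$. Call it $\eta(\lambda)$.

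Apply this to (1), coefficientwise in the other variables. We find that a power of $\partial_{z_i}-\eta(\lambda_i)$ kills $f_{\mathbf a}$ for each $i$. This gives the stated form of $f_{\mathbf a}$.

It remains to show that $\eta$ is additive. Lemma 2.1 with $S'=\emptyset$ shows that $f_{\mathbf a}$ is translation invariant. So $\sum_i\eta(\lambda_i)=0$ whenever $f_{\mathbf a}\neq0$. In particular $\eta(-\lambda)=-\eta(\lambda)$.

Lemma 2.1 also gives $f_{(d_\lambda,d_\nu,c_\lambda,c_\nu)}\ne0$. Hence some coefficient $u\in V^{\lambda+\nu}$ of $Y(c_\lambda,z_3)Y(c_\nu,z_4)\mathbf 1$ has $f_{(d_\lambda,d_\nu,u)}\ne0$. Therefore $\eta(\lambda+\nu)=\eta(\lambda)+\eta(\nu)$. ∎

**Proposition 3.2.** *The functional $\chi$ vanishes on $V^0\cap C_2(V)$ if and only if $\eta_\chi=0$.*

*Proof.* Suppose $\chi$ vanishes there. Then $f_{(c_\lambda,d_\lambda)}(z,0)=z^N\chi(Y(c_\lambda,z)d_\lambda)$ is a nonzero polynomial, so $\eta_\chi(\lambda)=0$.

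Conversely, suppose $\eta_\chi=0$. For a neutral family, $[\mathbf a]:=f_{\mathbf a}/\Pi_{\mathbf a}$ lies in $\mathbb C[z_i,(z_i-z_j)^{-1}]$, which is graded by total degree. Let $\delta(\mathbf a)$ be the degree of its top homogeneous component $P_{\mathbf a}$, with $\delta(\mathbf a)=-\infty$ if $[\mathbf a]=0$.

We shall show that $\delta(\mathbf a)\le0$ for every neutral family. This suffices. Indeed, $[a,b]=\chi(Y(a,z_1-z_2)b)$, so it gives $\chi(a_{(-2)}b)=0$ whenever $a$ and $b$ have opposite charges.

*Step 1: extremal families have no poles in top degree.* By associativity, the Laurent expansion of $[\mathbf a]$ along $z_1=z_2$ is
$$[\mathbf a]=\sum_{j}(z_1-z_2)^{-j-1}\,[(a_1)_{(j)}a_2,a_3,\dots,a_n](z_2,\dots,z_n). \tag{2}$$
The component of degree $d$ on the left gives the component of degree $d+j+1$ of the $j$-th coefficient.

Let $\delta_s$ be the supremum of $\delta(\mathbf a)$ over neutral families with $|\mathbf a|\le s$. The empty family shows that $\delta_s\ge0$. By (2), merging $a_1,a_2$ into $(a_1)_{(j)}a_2$ with $j<0$ does not increase $\delta$ and does not decrease $|\mathbf a|$. Entries equal to $\mathbf 1$ can be deleted. Writing every entry as a combination of monomials, we see that $\delta_s$ is attained by one of the finitely many families of generators with $|\mathbf a|\le s$. Fix such a family $\mathbf a$.

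For $j\ge0$, the family on the right of (2) has total weight at most $s$. So its function has no component of degree $\delta_s+j+1$. Thus $P_{\mathbf a}$ has no pole along $z_1=z_2$. The same holds for every pair of variables, so $P_{\mathbf a}$ is a polynomial.

*Step 2: factorization.* Let $\mathbf b$ be any neutral family for which $P_{\mathbf b}$ is a nonzero polynomial, and let $\mathbf b_S$ be neutral. The top component of $f_{\mathbf b}$ is $\Pi_{\mathbf b}P_{\mathbf b}$, and by Lemma 2.1 it is killed by $\partial_S^{D+1}$. But $e^{x\partial_S}\Pi_{\mathbf b}$ already has degree $D$ in $x$, with leading coefficient $\pm\Pi_{\mathbf b_S}\Pi_{\mathbf b_{S'}}$. So $e^{x\partial_S}P_{\mathbf b}$ is independent of $x$. Together with the second formula of Lemma 2.1, this gives
$$\partial_SP_{\mathbf b}=0,\qquad P_{\mathbf b}=\pm P_{\mathbf b_S}P_{\mathbf b_{S'}} . \tag{3}$$
The two factors involve disjoint sets of variables, so both are polynomials.

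*Step 3: $\delta_s$ is bounded.* Divide the family $\mathbf a$ of Step 1 into minimal nonempty neutral subfamilies, indexed by $S_1,\dots,S_l$. Repeated use of (3) gives $P_{\mathbf a}=\pm P_1\cdots P_l$, where each $P_j=P_{\mathbf a_{S_j}}$ is a polynomial.

Suppose two of the subfamilies, say those indexed by $S_1$ and $S_2$, are equal as multisets. Let $i\in S_1$ and $i'\in S_2$ carry the same generator. Both $S_1$ and $(S_1\setminus\{i\})\cup\{i'\}$ are neutral. So (3) gives $\partial_{z_i}P_{\mathbf a}=\partial_{z_{i'}}P_{\mathbf a}$, that is,
$$\partial_{z_i}P_1/P_1=\partial_{z_{i'}}P_2/P_2 .$$
The two sides involve disjoint variables, so they are constant. They are homogeneous of degree $-1$, so they vanish. Hence $P_1$ and $P_2$ are constant.

Only unrepeated subfamilies can therefore contribute to $\deg P_{\mathbf a}$. It follows that
$$\delta_s\le\sum_{\mathbf b}\max(0,\delta(\mathbf b)),$$
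where $\mathbf b$ runs over the minimal nonempty neutral multisets of generators. By Dickson's lemma this is a finite sum, and it is independent of $s$.

*Step 4.* The second formula of Lemma 2.1 gives $\delta(\mathbf a\sqcup\mathbf b)\ge\delta(\mathbf a)+\delta(\mathbf b)$ for neutral families. If some $\delta(\mathbf a)$ were positive, many copies of $\mathbf a$ would contradict Step 3. ∎

## 4. Heisenberg cosets: proof of Theorem 3(1)

Assume (H), and grade $V$ by $A=Q$. We use two standard facts about a vector $w$ in a $V$-module [LL, §4.5].

**(S)** The submodule generated by $w$ is spanned by the vectors $a_{(n)}w$. Since $V$ is simple, $Y(a,z)w\ne0$ whenever $a\ne0$ and $w\ne0$.

By the first fact, each nonzero homogeneous $d\in V$ has a homogeneous partner $c$ with $c_{(n)}d=\mathbf 1$ for some $n$. So the set of charges occurring in $V$ is closed under negation. By the second fact it is closed under addition. It is therefore all of $Q$, and (P) holds.

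Let $\Omega^\lambda\subset V^\lambda$ be the subspace killed by all $h(n)$ with $h\in\mathfrak h$, $n>0$. Thus $\Omega^0=K$. We have $V^\lambda=H_\lambda\otimes\Omega^\lambda$, where $H_\lambda$ is the Fock module [FLM, Theorem 1.7.3]. Let $\operatorname{pr}:V^\lambda\to\Omega^\lambda$ be the projection along $\sum_{n>0}\mathfrak h(-n)V^\lambda$.

For $a\in\Omega^\lambda$ and $b\in\Omega^\nu$, put
$$Z(a,z)b=\exp\Big(-\sum_{n>0}\frac{h_\lambda(-n)}{n}z^n\Big)Y(a,z)b. \tag{4}$$
Since $[h(n),Y(a,z)]=\lambda(h)z^nY(a,z)$, this series is killed by every $h(n)$ with $n>0$. So it lies in $\Omega^{\lambda+\nu}((z))$ and equals $\operatorname{pr}Y(a,z)b$.

**Lemma 4.1.** *For $u\in V^\lambda$ and $v\in V^\nu$, the series $\operatorname{pr}Y(u,z)v$ is a finite sum of terms $z^{-j}Z(a,z)b$ with $j\ge0$, $a\in\Omega^\lambda$, $b\in\Omega^\nu$. If $v\in\Omega^\nu$, one may take $b=v$ in every term.*

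*Proof.* Use induction on $\operatorname{wt}u+\operatorname{wt}v$ and the following consequences of the commutator and iterate formulas, for $n>0$:
$$\operatorname{pr}Y(u,z)h(-n)v=-\sum_{i\ge0}\binom{-n}{i}z^{-n-i}\operatorname{pr}Y(h(i)u,z)v,$$
$$\operatorname{pr}Y(h(-n)u,z)v=-\sum_{i\ge0}\binom{-n}{i}(-z)^{-n-i}\operatorname{pr}Y(u,z)h(i)v .$$
If $v\in\Omega^\nu$, only the second formula is needed, and each $h(i)v$ is a multiple of $v$. ∎

Taking components of weight zero in Lemma 4.1, we obtain:

**(P′)** Each nonzero homogeneous $d\in\Omega^{-\lambda}$ has a homogeneous partner $c\in\Omega^\lambda$ with $c_{(n)}d=\mathbf 1$ for some $n$.

From now on we choose $c_\lambda\in\Omega^\lambda$ and $d_\lambda\in\Omega^{-\lambda}$.

*Proof of Theorem 3(1).* Since $V^0=H_0\otimes K$, we have $R=\operatorname{Sym}(\mathfrak h)\otimes R_K$. By Proposition 2.3, its quotient $R_K$ is finitely generated.

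Let $\chi\in X_K$. Its extensions to $R$ are the characters $\chi_\xi=\xi\otimes\chi$ with $\xi\in\mathfrak h^*$. By (4),
$$\chi_\xi\big(Y(c_\lambda,z)d_\lambda\big)=e^{\xi(h_\lambda)z}\,\chi\big(Z(c_\lambda,z)d_\lambda\big),$$
and this series is nonzero. Hence
$$\eta_{\chi_\xi}(\lambda)=\eta_{\chi_0}(\lambda)+\xi(h_\lambda).$$
Since $Q\otimes\mathbb C=\mathfrak h^*$ and $\kappa$ is nondegenerate, exactly one $\xi$ has $\eta_{\chi_\xi}=0$.

By Proposition 3.2, $\chi$ therefore has exactly one extension to $V^0/(V^0\cap C_2(V))=R_V^T$. So $X_V/\!/T\to X_K$ is bijective. In particular its fibre over the origin is one point, so $R_V^T/(R_K)_+R_V^T$ is finite dimensional. The morphism is finite by the graded Nakayama lemma. ∎

## 5. The extensions: proof of Theorem 3(2)

### Construction

The algebra $B=\bigoplus_{\lambda\in\Lambda}\Omega^\lambda$ comes from Li's abelian coset construction [Li1], as in [ACR]. We give a description that also applies to modules.

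Let $V_\Lambda$ be the lattice vertex algebra of $(\Lambda,\langle\cdot,\cdot\rangle)$, with currents $\beta_\lambda$ and normalized cocycle $\varepsilon$. In $V\otimes V_\Lambda$, the modes of the currents $J_\lambda=h_\lambda+\beta_\lambda$ all commute. Their commutant is
$$\mathbb C[J_\lambda(-n):\lambda\in\Lambda,\ n>0]\cdot\bigoplus_{\nu\in\Lambda}\Omega^\nu\otimes e^\nu ,$$
and the $J_\lambda$ are central in it. Its quotient by the ideal they generate is $B$. By (4) and the formula for lattice vertex operators,
$$Y_B(a,z)b=\varepsilon(\lambda,\nu)\,z^{\langle\lambda,\nu\rangle}Z(a,z)b\qquad(a\in\Omega^\lambda,\ b\in\Omega^\nu). \tag{5}$$
The conformal vector of $K$ is a conformal vector of $B$, and $a\in\Omega^\lambda$ has weight $\operatorname{wt}a+\frac12\langle\lambda,\lambda\rangle$ in $B$. So $B$ has finite dimensional weight spaces, and $B_0=\mathbb C\mathbf 1$.

Let $W=\bigoplus_{\lambda\in Q}H_\lambda\otimes\Omega^\lambda(W)$ be a $V$-module. In $W\otimes V_\Lambda$, take the kernel of the $J_\lambda(n)$ with $n\ge0$, and then coinvariants for the $J_\lambda(-n)$ with $n>0$. This makes $\bigoplus_{\lambda\in\Lambda}\Omega^\lambda(W)$ a $B$-module.

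The sum of all proper ideals of $B$ is proper, because $B_0=\mathbb C\mathbf 1$. It is $T$-stable, hence spanned by homogeneous vectors, hence zero by (P′). So $B$ is simple.

### Finite generation

**Lemma 5.1.** *$\Omega^\lambda\subset C_2(B)$ for all but finitely many $\lambda\in\Lambda$.*

*Proof.* Apply Proposition 2.3 to the grading of $V$ by $Q/\Lambda$. It shows that $U=\bigoplus_{\lambda\in\Lambda}V^\lambda$ has finitely many homogeneous strong generators $u_j$. Let their charges be $\nu_j\in\Lambda$.

Let $I$ be a set of indices, and let $y$ be a unit vector in the cone $\sum_{j\in I}\mathbb R_{\ge0}\nu_j$. Then $\max_{j\in I}\langle\nu_j,y\rangle>0$, because $\langle y,y\rangle>0$. By compactness, this maximum is at least some $\epsilon>0$ independent of $I$ and $y$.

Consequently, for $\lambda$ outside a finite set, every monomial of charge $\lambda$ in the $u_j$ has a factor with
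$$\langle\nu_j,\lambda-\nu_j\rangle\ge\epsilon\|\lambda\|-\|\nu_j\|^2\ge1 .$$
Move that factor to the front, using (F) for $U$ and induction on the filtration. We find that $V^\lambda$ is spanned by vectors $u_{(-n)}v$ with
$$n\ge1,\quad \nu\in\Lambda,\quad u\in V^\nu,\quad v\in V^{\lambda-\nu},\quad \langle\nu,\lambda-\nu\rangle\ge1 .$$
By Lemma 4.1 and (5), $\operatorname{pr}(u_{(-n)}v)$ is a sum of coefficients of $z^{\,n-1+j+\langle\nu,\lambda-\nu\rangle}$, with $j\geq 0$, in series $Y_B(a,z)b$. These exponents are positive, so $\operatorname{pr}(u_{(-n)}v)\in C_2(B)$. ∎

Consider the surjection $V^\lambda\to R_B^\lambda$ induced by $\operatorname{pr}$. By Lemma 4.1 it kills $u_{(-2)}v$ for $u\in V^0$. It also kills $\mathfrak h(-1)V^\lambda$, and $\operatorname{pr}$ commutes with the modes of $K$. So $R_B^\lambda$ is a quotient of the $R_K$-module $M^\lambda/\mathfrak hM^\lambda$, which is finitely generated by Proposition 2.3.

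By Lemma 5.1, $R_B$ is therefore a finite $R_K$-module. Hence $B$ is strongly finitely generated.

### The associated variety

By Lemma 5.1, every element of $R_B^\lambda$ with $\lambda\ne0$ is nilpotent. So $R_K\to\mathbb C[X_B]$ is surjective, and $X_B$ is the set of points of $X_K$ that vanish on $K\cap C_2(B)$. This last space is spanned by the coefficients of positive powers of $z$ in the series $Y_B(a,z)b$, where $a\in\Omega^\lambda$, $b\in\Omega^{-\lambda}$, $\lambda\in\Lambda$.

By Theorem 3(1), every point of $X_K$ is the restriction of some $x\in X_V$. By (4) and (5),
$$x\big(Y_B(a,z)b\big)=\pm z^{-\langle\lambda,\lambda\rangle}\,e^{-x(h_\lambda)z}\;x\big(Y(a,z)b\big). \tag{6}$$
Here $x(Y(a,z)b)\in\mathbb C[z^{-1}]$, because $x$ kills $C_2(V)$.

If $\mu(x)=0$, then (6) has no positive powers of $z$, so $x|_K\in X_B$.

If $\mu(x)\ne0$, choose $\lambda\in\Lambda$ with $x(h_\lambda)\ne0$ and take $(a,b)=(c_\lambda,d_\lambda)$. Then (6) is a nonconstant exponential times a nonzero Laurent polynomial. It has infinitely many positive powers of $z$, so $x|_K\notin X_B$.

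Thus $X_B$ is the image of $\mu^{-1}(0)$ in $X_K$.

The Poisson homomorphism $R_K\to\mathbb C[\mu^{-1}(0)]^T$ is also surjective, because $V^0=K+\sum_{n>0}\mathfrak h(-n)V^0$. So $\mathbb C[X_B]$ and $\mathbb C[\mu^{-1}(0)]^T$ are reduced Poisson quotients of $R_K$ with the same points. By the Nullstellensatz they coincide, and $X_B\cong\mu^{-1}(0)/\!/T$.

### Symplectic leaves

It remains to check that reduction by $T$ preserves finiteness of the number of leaves. This is a familiar fact, and we include a proof.

Suppose $X_V$ has finitely many leaves. They are then smooth locally closed subvarieties [BG], and they are $T$-stable. Embed $X_V$ in an affine space by $T$-eigenfunctions $y_i$, of weights $\gamma_i$. Let $\pi:\mu^{-1}(0)\to X_B$ be the quotient map.

Each fibre of $\pi$ contains a closed orbit. The orbit of a point with support $I=\{i:y_i\ne0\}$ is closed exactly when there is a relation $\sum_{i\in I}m_i\gamma_i=0$ with all $m_i\in\mathbb Z_{>0}$. So the points of $\mu^{-1}(0)$ with closed orbit fall into finitely many locally closed sets $\Sigma$, each with a fixed support $I$ and contained in one leaf $\mathcal L$.

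We claim that every tangent vector $v$ to $\Sigma$ at $x$ is the value of the Hamiltonian vector field of an invariant function. It suffices to show that $v$ is symplectically orthogonal to each vector $v'$ tangent to $\mathcal L$ at $x$ that kills all invariant functions.

The stabilizer of $x$ in $T$ fixes $v$, so we may replace $v'$ by its component fixed by the stabilizer. Then $dy_j(v')=0$ unless $\gamma_j\in\sum_{i\in I}\mathbb Z\gamma_i$. If $j\notin I$ and $\gamma_j$ lies in this group, there is an invariant monomial $y_j\prod_{i\in I}y_i^{n_i}$, so again $dy_j(v')=0$.

The invariant Laurent monomials in the $y_i$, $i\in I$, are ratios of invariant monomials, so $v'$ kills them too. Hence $v'$ is tangent to the orbit $Tx$. It is orthogonal to $v$ because $d\mu(v)=0$. This proves the claim.

Now let $E$ be an irreducible component of the locus in $X_B$ where the Poisson structure has rank $\rho$. Some irreducible subvariety of some $\Sigma$ maps dominantly to $E$. By generic smoothness and the claim, $\dim E\le\rho$.

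The rank-$\rho$ locus and its singular locus are preserved by Hamiltonian flows. So the rank-$\rho$ locus is smooth of dimension $\rho$, if nonempty, and its finitely many components are leaves. Thus $B$ is quasi-lisse, and Theorem 3 is proved. ∎

## 6. The affine case

Let $V=L_k(\mathfrak g)$ with $k\ne0,-h^\vee$. It satisfies (H), with $\langle\lambda,\nu\rangle=-(\lambda,\nu)/k$.

**Proposition 6.1.** *If $k\notin\mathbb Z_{>0}$, then $K(\mathfrak g,k)$ is not rational. No algebra $B(\mathfrak g,k,\Lambda)$ is rational.*

*Proof.* We localize at a root vector, as in [Ma]. Put $e=e_\theta(-1)$. The vectors of $V$ killed by a power of $e$ form a submodule, since $\operatorname{ad}e$ is locally nilpotent. This submodule does not contain $\mathbf 1$, because
$$f_\theta(1)^ne^n\mathbf 1=n!\,k(k-1)\cdots(k-n+1)\mathbf 1\neq0 .$$
So $e$ is injective on $V$, and $V$ embeds in the Ore localization $W=V[e^{-1}]$. This is a $\widehat{\mathfrak g}$-module graded by weight and charge. It differs from $V$, since $e^{-1}\mathbf 1$ has weight $-1$.

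We check that $W$ is a $V$-module. For an operator $\phi$ and $w\in W$,
$$e^n\phi w=\sum_j\binom nj\big((\operatorname{ad}e)^j\phi\big)\,e^{n-j}w. \tag{7}$$
If $(\operatorname{ad}e)^j\phi=0$ for large $j$, we can choose $n$ so that every vector $e^{n-j}w$ that occurs lies in $V$.

Taking $\phi=y(m)$ with $y\in\mathfrak g$ and $m\gg0$ shows that $W$ is smooth. So it is a module for the universal affine vertex algebra. Next take $\phi=a_{(m)}$, with $a$ in the maximal ideal of that algebra. Each $(\operatorname{ad}e)^j\phi$ is a finite sum of modes of elements of the ideal. It vanishes for large $j$, because the $e_\theta(i)$ with $i\ge0$ raise charge without raising weight. So (7) gives $\phi w=0$, and $W$ is a $V$-module.

Since $(\alpha,\theta)\le2$ for every root $\alpha$, a vector of charge $\lambda$ in $V$ has weight at least $(\lambda,\theta)/2$. The same bound holds in $W$, since $e$ raises both sides by $1$. Hence $W^\lambda=H_\lambda\otimes\Omega^\lambda(W)$, and the $K$-module $\Omega^0(W)$ is $\mathbb N$-gradable. The $B$-module $\bigoplus_{\lambda\in\Lambda}\Omega^\lambda(W)$ is also $\mathbb N$-gradable, because $\frac12(\lambda,\theta)+\frac12\langle\lambda,\lambda\rangle$ is bounded below on $\Lambda$.

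Suppose $K$ or $B$ is rational. Then there is a $K$-linear retraction $\Omega^0(W)\to K$. In the case of $B$, obtain it by restricting a retraction onto $B$ and projecting to $K$. So $W^0=V^0\oplus W'$ as $V^0$-modules. By (S) applied to $W/V$, we have $W'\ne0$.

By (S) again, the $V$-submodule generated by $W'$ has neutral part $W'$, so it does not contain $\mathbf 1$. But every nonzero submodule of $W$ meets $V$ nontrivially, and hence contains $\mathbf 1$. This is a contradiction. ∎

We now use the following known facts.

**(a)** $X_k$ is a closed cone stable under the adjoint group. It equals $\{0\}$ exactly when $k\in\mathbb Z_{\ge0}$ (see [DM]).

**(b)** Every nonzero closed adjoint-stable cone contains the minimal nilpotent orbit $\mathbb O_{\min}$, since this gives the unique closed orbit in $\mathbb P(\mathfrak g)$. We have $\dim\mathbb O_{\min}=2h^\vee-2$ [Wa]. This is at least $2r$, with equality exactly in types $A$ and $C$.

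**(c)** If $\mathbb O$ is a nilpotent orbit and $\mathfrak n$ is the nilradical of a Borel subalgebra, then $\dim(\mathbb O\cap\mathfrak n)=\frac12\dim\mathbb O$ [CG, Theorem 3.3.7].

**(d)** Let $\ell$ be the lacing number of $\mathfrak g$. A level $k=-h^\vee+p/q$, with $p,q$ coprime positive integers, is admissible in the two cases below. In each case Arakawa [Ar] determined $X_k$.

- If $\gcd(q,\ell)=1$ and $p\ge h^\vee$, then $X_k=\{x:(\operatorname{ad}x)^{2q}=0\}$.
- If $\gcd(q,\ell)>1$ and $p$ is at least the Coxeter number, then $X_k=\{x:\sigma(x)^{2q/\ell}=0\}$. Here $\sigma$ is the irreducible representation whose highest weight is the highest short root.

*Proof of Theorem 1.* By Theorem 3(1) and Proposition 6.1, only the dimension formula remains. Let $k\notin\mathbb Z_{\geq0}$, and let $X'$ be an irreducible component of $X_k$. It is nonzero and adjoint-stable, so it spans $\mathfrak g$. The product of all root coordinates is therefore a $T$-invariant function that is nonzero on a dense open subset of $X'$. The torus acts freely on that subset. So $\dim X'/\!/T=\dim X'-r$, which is positive by (b). ∎

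*Proof of Theorem 2.* Part (1) follows from Theorem 3(2) and Proposition 6.1.

(2) Suppose $X_B$ is a point. Then $X_k\cap\mathfrak h^\perp$ lies in the null cone of $T$. By the Hilbert–Mumford criterion, this null cone is the union of the nilradicals of the Borel subalgebras containing $\mathfrak h$. For each irreducible component $X'$ of $X_k$, fact (c) gives
$$\dim X'-r\le\dim(X'\cap\mathfrak h^\perp)\le\tfrac12\dim X' .$$
So $\dim X'\le2r$. By (a) and (b), $X'=\overline{\mathbb O}_{\min}$ and $\mathfrak g$ has type $A$ or $C$.

Conversely, for $\mathfrak{sl}_n$ the variety $\overline{\mathbb O}_{\min}$ consists of the matrices $(v_iw_j)$ with $\sum_i v_iw_i=0$. For $\mathfrak{sp}_{2n}$ it is $\mathbb C^{2n}/\{\pm1\}$, with Darboux coordinates $v_i,w_i$. In both cases the $T$-invariant functions are polynomials in the products $v_iw_i$, and these products vanish on $\mathfrak h^\perp$. So $X_B$ is a point.

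(3) By (d), $X_k$ is a finite union of nilpotent orbits. So $B$ is quasi-lisse by Theorem 3(2). Since $k<0$, we have $q\ge2$. By part (2), it remains to decide when $X_k=\overline{\mathbb O}_{\min}$ in types $A$ and $C$.

For $\mathfrak{sl}_n$, fact (d) gives $X_k=\{x:x^q=0\}$. This equals $\overline{\mathbb O}_{\min}$ exactly when $n=2$ or $(n,q)=(3,2)$. In the second case $k<0$ forces $p=3$ or $5$, so $k=-\frac32$ or $-\frac12$.

For $\mathfrak{sp}_{2n}$ with $n\ge2$, we have $\sigma\oplus\mathbb C=\bigwedge^2\mathbb C^{2n}$. An element of Jordan type $(2,2,1^{2n-4})$ satisfies $(\operatorname{ad}x)^3=0$ and $\sigma(x)^3=0$. It therefore lies in $X_k$ when $q\ge3$, and then $X_k\neq\overline{\mathbb O}_{\min}$.

When $q=2$, the condition $\sigma(x)^2=0$ excludes a Jordan block of size at least $3$, and also excludes two blocks of size $2$. So $X_k=\overline{\mathbb O}_{\min}$. Here $p$ is odd and $2n\le p<2n+2$, which gives $k=-\frac12$. ∎
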